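\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf A short proof of global well-posedness for dissipative Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\H{\mathcal{H}}
\def\eps{\varepsilon}
\def\sgn{\mathop{\rm sgn}\nolimits}
\newcommand\cro[1]{\langle #1 \rangle}

\begin{document}
\maketitle

\noindent {\bf Abstract.}\, We give a short, self-contained proof of Vento's
theorem that $u_t+\H u_{xx}+|D|^\alpha u+uu_x=0$, $1<\alpha\leq 2$, is globally
well-posed in $H^s(\R)$ for $s>-\alpha/4$, with uniqueness and smooth dependence
in the original class. No dyadic decomposition is used. The nonlinear estimates
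come from one change of variables and one pointwise inequality with two cases.
The iteration space carries a second Bourgain norm, which turns out to be finite
for every solution. This also closes a gap, since the bilinear estimate used in
the original proof fails for $-\alpha/4<s<1/\alpha-1$.

\section{Introduction, main results and notations}
\subsection{Introduction}

This note concerns the initial value problem
\begin{equation}\label{dBO}\tag{dBO}
\left\{\begin{array}{l}
u_t+\H u_{xx}+|D|^\alpha u+uu_x=0,\quad t>0,\ x\in\R,\\
u(0,\cdot)=u_0\in H^s(\R),
\end{array}\right.
\end{equation}
for a real-valued function $u$. Here $1<\alpha\leq2$, and $\H$ and $|D|^\alpha$
have the symbols $-i\sgn\xi$ and $|\xi|^\alpha$.

\medskip

Without the term $|D|^\alpha u$, this is the internal wave equation of Benjamin
\cite{Be} and Ono \cite{On}. It is globally well-posed in $L^2(\R)$
\cite{IK,MP}, and even in $H^s(\R)$ for $s>-1/2$ \cite{KLV}, but its flow is not
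$\C^2$ in any Sobolev space \cite{MST}. Sufficiently strong dissipation makes an
iteration possible. For $\alpha=2$, Otani \cite{O1} reached $s>-1/2$ in the
dissipative Bourgain spaces $X^{b,s}_\alpha$ of Molinet and Ribaud \cite{MR}.
He then treated $3/2<\alpha\leq2$ and $s>(1-\alpha)/2$ in \cite{O2}. A parabolic
argument in the style of Dix \cite{Di} covers $s>3/2-\alpha$, with a different
uniqueness class; see the appendix of \cite{V}.

\medskip

The range $1<\alpha\leq 2$, $s>-\alpha/4$ is due to Vento \cite{V}. His proof
iterates in $X^{1/2,s}_\alpha$. It uses Tao's multiplier calculus \cite{T} to
estimate dyadic blocks, and then sums the blocks case by case. Pastr\'an and
Ria\~no \cite{PR} follow the same route for an equation with a growth term. We
know of no other argument that reaches this range when $\alpha<2$.

\medskip

Our proof replaces the dyadic analysis by a pointwise comparison of weights. Let
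$w=1+|\tau+\xi|\xi||+|\xi|^\alpha$ and $\max(0,-s)<\rho<\alpha/4$. The delicate
interaction couples two waves of frequency $N$ through a wave of frequency
$n\ll N$, for which $w\sim Nn$. We add to the iteration space the norm
\begin{equation}\label{W}
\|u\|_W=\big\|(w/\cro{\xi})^{1-\rho}\,\widehat u\big\|_{L^2(\R^2)}.
\end{equation}
It gains $N^{1-\rho}$ on the low frequency wave, and the $L^4$ Strichartz
estimate gains $N^{\alpha/4}$ on the other two. Since $\rho<\alpha/4$, this
recovers the derivative in the nonlinearity. The equation itself bounds
$\|u\|_W$ by the usual Bourgain norm, so the uniqueness class does not shrink.
The linear theory is short as well, because we write the Duhamel operator as a
time cutoff followed by a Fourier multiplier.

\medskip

Most of the tools are known. The spaces, the two-sided extension of the
semigroup, and the use of a small parameter in the norm to propagate regularity
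come from \cite{MR}. Lemma \ref{lem-str} consists of the standard bilinear
smoothing estimate (see \cite{OT,He}) and Bourgain's $L^4$ estimate \cite{Bo},
which we reprove by the Cauchy-Schwarz method of \cite{KPV}. Norms of the type
(\ref{W}), bounded through the equation and an $L^4$ estimate, were used for the
Benjamin-Ono equation by Molinet and Pilod \cite{MP}, following Molinet
\cite{Mo}. A related weight on high modulations appears in \cite{IK}. Our
contribution is to bring (\ref{W}) to (\ref{dBO}), together with the pointwise
inequality of Lemma \ref{lem-pt} and the resulting uniqueness argument.

\subsection{Main results}

We prove the main theorem of \cite{V} in its original form. The spaces are
defined in Section \ref{sec-not}.

\begin{theorem}\label{main}
Suppose that $1<\alpha\leq2$, $s>-\alpha/4$ and $T>0$. For each $u_0\in H^s(\R)$,
problem (\ref{dBO}) has exactly one solution in
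$$Z^s_T=\C([0,T];H^s(\R))\cap X^{1/2,s}_{\alpha,T}.$$
This solution lies in $\C((0,T];H^\infty(\R))$, and the flow map
$H^s(\R)\to Z^s_T$ is of class $\C^\infty$.
\end{theorem}

\begin{remark}\label{rem-gap}
The proof in \cite{V} rests on the estimate
$$\|\partial_x(uv)\|_{X_\alpha^{-1/2+\delta,s}}\lesssim
T^\nu\|u\|_{X_\alpha^{1/2,s}}\|v\|_{X_\alpha^{1/2,s}}$$
for functions supported in $|t|\leq T$ (Theorem 3.1 of the arXiv version).
Proposition \ref{prop-ce} shows that it is false when $\alpha<2$ and
$s<1/\alpha-1$. As $1/\alpha-1+\alpha/4=(2-\alpha)^2/(4\alpha)$, part of the range
of Theorem \ref{main} is affected for every $\alpha<2$. The proof below covers
the whole range and uses no result from \cite{V}. We do not revisit the
ill-posedness results of that paper.
\end{remark}

Section \ref{sec-lin} contains the linear estimates and Section \ref{sec-bil}
the bilinear ones. Theorem \ref{main} is deduced in Section \ref{sec-main}. The
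Appendix, which the proof does not need, justifies Remark \ref{rem-gap}.

\subsection{Notations}\label{sec-not}

We write $a\lesssim b$ for $a\leq Cb$ with a constant depending only on fixed
exponents, and $a\sim b$ if also $b\lesssim a$. A hat denotes the Fourier
transform in all variables, and $\chi_E$ is the indicator function of $E$. For
$\zeta=(\tau,\xi)\in\R^2$ we put
$$\cro{\xi}=1+|\xi|,\qquad \sigma=\tau+\xi|\xi|,\qquad A=1+|\xi|^\alpha,\qquad
w=A+|\sigma|.$$
Note that $w(-\zeta)=w(\zeta)$. Dropping the index $\alpha$, we set
$$\|\varphi\|_{H^s}=\|\cro{\xi}^s\widehat\varphi\|_{L^2(\R)},\qquad
\|u\|_{X^{b,s}}=\|w^b\cro{\xi}^s\widehat u\|_{L^2(\R^2)}.$$
Up to equivalence these are the norms of \cite{V}.\footnote{There the modulation
is written $\tau-\xi|\xi|$ and the free group $e^{it\xi|\xi|}$, which corresponds
to the opposite sign of $\H$. The substitution $u(t,x)\mapsto-u(t,-x)$ exchanges
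the two conventions.} The space $X^{b,s}_{\alpha,T}$ consists of the restrictions
to $[0,T]$, with the quotient norm. Intersections carry the sum of the norms.

Since $w\geq A$, and by the Cauchy-Schwarz inequality in $\tau$,
\begin{equation}\label{emb}
X^{b,s}\subset L^2(\R;H^{s+\alpha b})\quad(b\geq0),\qquad
X^{b,s}\subset \C_b(\R;H^s)\quad(b>1/2).
\end{equation}
Multiplication by $\psi(t)\in\C_0^\infty(\R)$ is bounded on $X^{b,s}$, because
$w(\tau,\xi)\leq\cro{\tau-\tau'}w(\tau',\xi)$.

A solution is a real-valued $u\in Z^s_T$ with $u(0)=u_0$ that satisfies the
equation in the sense of distributions, $uu_x$ being read as
$\frac12\partial_x(u^2)$. By (\ref{emb}) we have $u\in L^2([0,T]\times\R)$. Thus
$\partial_x(u^2)\in L^1(0,T;H^{-2})$, and the equation is equivalent to Duhamel's
formula.

\section{Linear estimates}\label{sec-lin}

Adding $u$ to both sides of (\ref{dBO}) gives
\begin{equation}\label{shift}
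(\partial_t+\H\partial_x^2+|D|^\alpha+1)u=G(u),\qquad
G(u)=u-\tfrac12\partial_x(u^2).
\end{equation}
The operator on the left has the symbol $A+i\sigma$, whose modulus is comparable
to $w$. For $t\in\R$, let $S(t)$ be the multiplier with symbol
$e^{-it\xi|\xi|-|t|A}$. For $f$ locally integrable in time with values in some
Sobolev space, let
$$J_Tf(t)=\int_{-\infty}^tS(t-t')\,\chi_{[0,T]}(t')f(t')\,dt'.$$

\begin{lemma}\label{lem-free}
For $0\leq b\leq1$ and $s\in\R$, we have
$\|S(t)\varphi\|_{X^{b,s}}\lesssim\|\varphi\|_{H^{s+\alpha(b-1/2)}}$.
\end{lemma}

\begin{proof}
The space-time Fourier transform of $S(t)\varphi$ is
$2A(A^2+\sigma^2)^{-1}\widehat\varphi(\xi)$, and
$\int w^{2b}A^2(A^2+\sigma^2)^{-2}d\sigma=c_bA^{2b-1}$ by scaling.
\end{proof}

\begin{lemma}\label{lem-duh}
Let $s\in\R$.
\begin{enumerate}
\item If $0\leq b<1/2$, multiplication by $\chi_I(t)$ is bounded on $X^{b,s}$,
uniformly over all intervals $I\subset\R$, bounded or not.
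\item If $-1/2<b<b+\delta\leq0$, then
$\|J_Tf\|_{X^{b+1,s}}\lesssim T^\delta\|f\|_{X^{b+\delta,s}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Fourier transform in $x$, fix $\xi$, and multiply by $e^{it\xi|\xi|}$.
We are left with functions $g(t)$ and the norms
$\|g\|_b=\|(A+|\tau|)^b\widehat g\|_{L^2}$, and we need bounds uniform in
$A\geq1$. For $0\leq b<1/2$, the indicator function of a half-line is a bounded
multiplier on $H^b(\R)$ \cite{St}. Since
$\|g\|_b\sim A^b\|g\|_{L^2}+\|g\|_{H^b}$, the first assertion follows.

Now let $I=[0,T]$ and $0\leq\beta<\beta'<1/2$. The inequalities of H\"older and
Sobolev give $\|\chi_Ig\|_0\lesssim T^{\beta'}\|g\|_{\beta'}$. Hence
$$\|\chi_Ig\|_\beta\leq\|\chi_Ig\|_0^{1-\beta/\beta'}
\|\chi_Ig\|_{\beta'}^{\beta/\beta'}\lesssim T^{\beta'-\beta}\|g\|_{\beta'}.$$
With $\beta'=-b$ and $\beta=-b-\delta$, duality and mollification yield
$\|\chi_If\|_{X^{b,s}}\lesssim T^\delta\|f\|_{X^{b+\delta,s}}$. Finally,
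$\widehat{J_Tf}=(A+i\sigma)^{-1}\widehat{\chi_If}$.
\end{proof}

\section{Bilinear estimates}\label{sec-bil}
\subsection{Two basic multipliers}

Let $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}\subset(\R^2)^3$, with the
permutation-invariant measure $d\zeta_1d\zeta_2$. A subscript $j$ means
evaluation at $\zeta_j$. We call a function $m\geq0$ on $\Gamma$
\emph{admissible} if
$$\int_\Gamma m\,f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)\lesssim
\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}\qquad\text{for all }f_1,f_2,f_3\geq0.$$
By the Cauchy-Schwarz inequality, it is enough that $\int m^2\,d\zeta_1$ be an
essentially bounded function of $\zeta_3$. For $i\neq j$, put
$$K_{ij}=\frac{\big||\xi_i|-|\xi_j|\big|^{1/2}}{(w_iw_j)^{1/2}}
+\frac1{(w_iw_j)^{3/8}}.$$

\begin{lemma}\label{lem-str}
For every $\delta>0$, the function $(w_iw_j)^{-\delta}K_{ij}$ is admissible.
\end{lemma}

\begin{proof}
By symmetry, take $(i,j)=(1,2)$. Fix $\zeta_3$ with $\xi_3\neq0$. The map
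$\zeta_1\mapsto(\sigma_1,\sigma_2)$ has Jacobian $2(|\xi_1|-|\xi_2|)$. It is
injective on each of the half-planes $\xi_1>\xi_2$ and $\xi_1<\xi_2$, since there
$\sigma_1+\sigma_2$ is a strictly monotone function of $\xi_1$ alone. As
$w\geq\cro\sigma$, we get
$$\int\frac{\big||\xi_1|-|\xi_2|\big|}{(w_1w_2)^{1+2\delta}}\,d\zeta_1\leq
\iint\frac{d\sigma_1d\sigma_2}{(\cro{\sigma_1}\cro{\sigma_2})^{1+2\delta}}<\infty.$$
This settles the first term of $K_{12}$.

Where $\xi_1\xi_2>0$, we have
$|\sigma_1+\sigma_2-c|=\frac12(|\xi_1|-|\xi_2|)^2$ with
$c=-\tau_3-\frac12\xi_3|\xi_3|$. Let $g=\cro{\cdot}^{-3/4-2\delta}$. The same
change of variables and the Hardy-Littlewood-Sobolev inequality give
$$\int_{\xi_1\xi_2>0}\frac{d\zeta_1}{(w_1w_2)^{3/4+2\delta}}\lesssim
\iint\frac{g(\sigma_1)g(\sigma_2)}{|\sigma_1+\sigma_2-c|^{1/2}}\,
d\sigma_1d\sigma_2\lesssim\|g\|_{L^{4/3}}^2<\infty.$$
Consequently, if $\widehat u$ is supported in $\xi\geq0$ or in $\xi\leq0$, then
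$\|u\|_{L^4}^2=\|u^2\|_{L^2}\lesssim\|u\|_{X^{3/8+\delta,0}}^2$. Any $u$ is the
sum of two such functions, so $X^{3/8+\delta,0}\subset L^4(\R^2)$. By
Plancherel's theorem and H\"older's inequality with exponents $4,4,2$, the
function $(w_1w_2)^{-3/8-\delta}$ is admissible.
\end{proof}

\subsection{Bilinear estimate}

Fix $0<\rho<\alpha/4$, so that $\rho<1/2$, and set
$$\eps=\min\Big\{\rho,\ \frac12\Big(\frac\alpha4-\rho\Big),\
\Big(1-\frac1\alpha\Big)\Big(\frac12-\rho\Big)\Big\}>0,\qquad\delta=\frac\eps6.$$
We shall work in the spaces
$$X=X^{1/2-\delta,-\rho},\qquad W=X^{1-\rho,\rho-1},\qquad Y=X\cap W.$$
By (\ref{emb}), $X\subset L^2(\R^2)$, so products of elements of $X$ are well
defined.

\begin{theorem}\label{thbil}
We have
\begin{align}
\|\partial_x(uv)\|_{X^{-\rho+\delta,\rho-1}}&\lesssim\|u\|_X\|v\|_X,\label{bil1}\\
\|\partial_x(uv)\|_{X^{-1/2+2\delta,-\rho}}&\lesssim\|u\|_Y\|v\|_Y.\label{bil2}
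\end{align}
\end{theorem}

The weights of $X^{1/2,-\rho}$ and $W$ are $p=\cro\xi^{-\rho}w^{1/2}$ and
$q=(w/\cro\xi)^{1-\rho}$. On $\Gamma$, write $N_j=\cro{\xi_j}$ and
$$N=\max_jN_j,\qquad n=\min_jN_j,\qquad L=\max_jw_j.$$
Up to small powers of $L$, the multipliers in (\ref{bil1}) and (\ref{bil2}) are
$$m=\frac{N_3}{w_3}\,\frac{q_3}{p_1p_2},\qquad
m'=\frac{N_3}{w_3}\,\frac{p_3}{(p_1+q_1)(p_2+q_2)}.$$

\begin{lemma}\label{lem-pt}
On $\Gamma$ we have $m+m'\lesssim L^{-\eps}(K_{12}+K_{13}+K_{23})$.
\end{lemma}

\begin{proof}
The two smaller frequencies, say $\xi_a$ and $\xi_b$, have the same sign, and the
third is $-\xi_a-\xi_b$. Thus the median of the $N_j$ is at least $N/2$, and
$|\sigma_1+\sigma_2+\sigma_3|=2|\xi_a\xi_b|$. Since also
$L\gtrsim N^\alpha\geq N$, we obtain
$$\mu:=\frac{Nn}L\lesssim1,\qquad N_1N_2N_3\sim N^2n=N\mu L.$$
Choose $k$ with $w_k=L$, let $i,j$ be the other two indices, and put
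$P=(w_iw_j)^{-1/2}$. Then
\begin{align}
m&=\frac{(N_1N_2N_3)^\rho\,w_3^{1/2-\rho}}{(w_1w_2w_3)^{1/2}}
\lesssim(N\mu)^\rho P,\label{m1}\\
m'&\leq\frac{(N_1N_2N_3)^\rho\,N_3^{1-2\rho}}{(w_1w_2w_3)^{1/2}}
\lesssim\Big(\frac{N_3^2}L\Big)^{1/2-\rho}(N\mu)^\rho P,\label{m2}
\end{align}
where in (\ref{m2}) we have discarded $q_1$ and $q_2$. By the choice of $\eps$,
\begin{equation}\label{gain}
(N\mu)^\rho\lesssim N^\rho\mu^\eps\leq N^{\rho+2\eps}L^{-\eps}
\leq N^{\alpha/4}L^{-\eps}.
\end{equation}

\medskip\noindent\emph{Case 1: $\min(N_i,N_j)\leq N/4$.}
As $\max(N_i,N_j)\geq N/2$, the first term of $K_{ij}$ gives
$K_{ij}\gtrsim N^{1/2}P$. The bound for $m$ follows from (\ref{m1}), (\ref{gain})
and $\alpha/4\leq1/2$. From (\ref{m2}), $\mu\lesssim 1$ and
$N\lesssim L^{1/\alpha}$ we get
$$m'\lesssim\Big(\frac NL\Big)^{1/2-\rho}N^{1/2}P\lesssim L^{-\eps}K_{ij}.$$

\medskip\noindent\emph{Case 2: $N_i,N_j>N/4$.}
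Now $N_k\leq4n$. Also $w_i,w_j\gtrsim N^\alpha$, so the second term of $K_{ij}$
gives $K_{ij}\gtrsim N^{\alpha/4}P$. In view of (\ref{m1}) and (\ref{gain}), it
remains to show that $m'\lesssim(N\mu)^\rho P$. If $k=3$, this follows from
(\ref{m2}), because $N_3^2\lesssim Nn\lesssim L$. Otherwise we may assume $k=1$
by symmetry. Then $q_1\gtrsim(L/n)^{1-\rho}=(N/\mu)^{1-\rho}$, and
$$m'\leq\frac{N_3^{1-\rho}N_2^\rho}{q_1}\,P\lesssim N^\rho\mu^{1-\rho}P
\lesssim(N\mu)^\rho P,$$
since $1-\rho>\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbil}]
The norms on the left of (\ref{bil1}) and (\ref{bil2}) have the weights
$qw^{\delta-1}$ and $pw^{2\delta-1}$. The weight of $X$ is $pw^{-\delta}$, and
that of $Y$ dominates $(p+q)w^{-\delta}$. By duality, it suffices to show that
$L^{4\delta}(m+m')$ is admissible. Lemma \ref{lem-pt} gives
$$L^{4\delta}(m+m')\lesssim L^{-2\delta}\sum_{i<j}K_{ij}\leq
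\sum_{i<j}(w_iw_j)^{-\delta}K_{ij},$$
and Lemma \ref{lem-str} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Choose $\rho$ with $\max(0,-s)<\rho<\alpha/4$. All functions in this section are
real-valued. Consider the map
$$F_T(u)=S(t)u_0+J_TG(u).$$
On $[0,T]$, the identity $u=F_T(u)$ is Duhamel's formula for (\ref{shift}). There
is a constant $C$ such that, for all $T>0$,
\begin{align}
\|S(t)u_0\|_Y&\leq C\|u_0\|_{H^{-\rho}},\label{e1}\\
\|J_TG(u)\|_W&\leq CT^\delta\big(\|u\|_X+\|u\|_X^2\big),\label{e2}\\
\|J_T(G(u)-G(v))\|_Y&+\|J_T(G(u)-G(v))\|_{X^{1/2+\delta,-\rho}}\nonumber\\
&\leq CT^\delta\big(1+\|u\|_Y+\|v\|_Y\big)\|u-v\|_Y.\label{e3}
\end{align}
Indeed, (\ref{e1}) follows from Lemma \ref{lem-free}, because
$\rho-1+\alpha(1/2-\rho)\leq-\rho$. The other two bounds follow from Theorem
\ref{thbil} and Lemma \ref{lem-duh} with $b=-\rho$ and $b=-1/2+\delta$. The linear
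part of $G$ causes no difficulty, since $X$ embeds in both spaces on the left of
(\ref{bil1}) and (\ref{bil2}).

\medskip\noindent{\bf Step 1. Uniqueness.}
Let $u\in Z^s_T$ be a solution. For $0<T'\leq\min(T,1)$, define
$$u^*(t)=\begin{cases}S(t)u_0,&t<0,\\ u(t),&0\leq t\leq T',\\
S(t-T')u(T'),&t>T'.\end{cases}$$
Lemma \ref{lem-free} and the first part of Lemma \ref{lem-duh}, applied to each
of the three pieces, give $\|u^*\|_X\lesssim\|u\|_{Z^s_T}$. By Duhamel's formula,
$u^*=F_{T'}(u^*)$ for all $t\in\R$. Hence (\ref{e1}) and (\ref{e2}) show that
$u^*\in Y$, with a bound independent of $T'$.

If $v\in Z^s_T$ is another solution with the same datum, (\ref{e3}) now gives
$\|u^*-v^*\|_Y\leq\frac12\|u^*-v^*\|_Y$ for small $T'$. So $u=v$ near $t=0$. By
continuity there is a largest $t_0$ such that $u=v$ on $[0,t_0]$. If $t_0<T$, the
same argument started at $t_0$ gives a contradiction.

\medskip\noindent{\bf Step 2. Local existence.}
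Given $R>0$, choose $T_R>0$ with $CT_R^\delta(1+4CR)\leq1/2$. We claim that for
every $r\geq s$, the flow map is defined and smooth from
$$U=\{u_0\in H^r:\|u_0\|_{H^{-\rho}}<R\}$$
to $Z^r_{T_R}$. Note that $T_R$ does not depend on $r$.

For $\eta>0$, let $\omega(\xi)=(1+\eta|\xi|)^{r+\rho}$. Then
$\omega(\xi_1+\xi_2)\leq\omega(\xi_1)\omega(\xi_2)$, and therefore
$\omega|\widehat u*\widehat v|\leq|\omega\widehat u|*|\omega\widehat v|$. Our
norms are weighted $L^2$ norms of the Fourier transform, and $\omega(D)$ commutes
with $S(t)$ and $J_T$. So (\ref{e1}) and (\ref{e3}) remain true, with the same
$C$, when each norm $\|\cdot\|$ is replaced by $\|\omega(D)\cdot\|$.

Suppose that $\|\omega(D)u_0\|_{H^{-\rho}}<R$. Then $F_{T_R}$ is
$\frac12$-Lipschitz on the closed ball $\|\omega(D)u\|_Y\leq2CR$ and maps it into
its interior, so it has a fixed point $u$ there. Since $F_{T_R}$ is a continuous
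polynomial in $(u_0,u)$ and $\|D_uF_{T_R}\|\leq1/2$, the implicit function
theorem shows that $u$ depends smoothly on $u_0$.

In the formula $u=S(t)u_0+J_{T_R}G(u)$, the first term is a bounded linear map
from $H^r$ to $Z^r_{T_R}$, by Lemma \ref{lem-free}. The second is a continuous
polynomial in $u$ with values in $X^{1/2+\delta,r}$, which restricts continuously
to $Z^r_{T_R}$ by (\ref{emb}). Thus $u_0\mapsto u$ is smooth into $Z^r_{T_R}$.
As $\eta\to0$, the open subsets $\{\|\omega(D)u_0\|_{H^{-\rho}}<R\}$ of $H^r$
exhaust $U$, by dominated convergence. By Step 1 the solution on $[0,T_R]$ does
not depend on $\eta$, and the claim follows.

\medskip\noindent{\bf Step 3. Smoothing.}
Let $u\in Z^s_T$ be a solution, and take $R>\sup_{[0,T]}\|u(t)\|_{H^{-\rho}}$.
Suppose that $u(t_0)\in H^r$ for some $t_0<T$ and $r\geq s$. Applying Steps 1 and
2 on successive intervals of length $T_R$, and then (\ref{emb}), we find that
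$$u\in\C([t_0,T];H^r)\cap L^2(t_0,T;H^{r+\alpha/2}).$$
In particular, $u(t_1)\in H^{r+\alpha/2}$ for times $t_1>t_0$ arbitrarily close
to $t_0$. Induction, starting from $t_0=0$ and $r=s$, gives
$u\in\C((0,T];H^\infty)$. We may therefore compute
$\frac d{dt}\|u\|_{L^2}^2=-2\||D|^{\alpha/2}u\|_{L^2}^2$ for $t>0$, so that
\begin{equation}\label{apriori}
\|u(t)\|_{H^{-\rho}}\lesssim\|u(t)\|_{L^2}\leq\|u(t_0)\|_{L^2},\qquad
0<t_0\leq t\leq T.
\end{equation}

\medskip\noindent{\bf Step 4. Global existence and smooth dependence.}
Suppose that the relative interiors of finitely many closed intervals $I_j$ cover
$[0,T]$. Take $\psi_j\in\C_0^\infty(\R)$ with $\sum\psi_j=1$ on $[0,T]$ and
$\psi_j=0$ on $[0,T]\setminus I_j$. Multiplication by $\psi_j$ is bounded on
$X^{1/2,s}$. Hence $(u_j)\mapsto\sum\psi_ju_j$ is a bounded linear map from the
product of the spaces $Z^s$ over the intervals $I_j$ into $Z^s_T$. Together with
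Step 1, this allows us to glue solutions on overlapping intervals.

Fix $u_0\in H^s$. By (\ref{apriori}) and continuity at $t=0$, there is an $R$
such that $\|u(t)\|_{H^{-\rho}}<R$ for as long as the solution exists. Restarting
Step 2 at the times $t_j=jT_R/2$ and gluing, we obtain a solution in $Z^s_T$ for
every $T$.

Finally, by Step 2 and induction on $j$, the solution $v$ with datum $v_0$
satisfies $\|v(t_j)\|_{H^{-\rho}}<R$ for $v_0$ near $u_0$ in $H^s$, and its
restriction to $[t_j,t_j+T_R]$ depends smoothly on $v_0$ there. Finitely many of
these intervals cover $[0,T]$. Composing with the gluing map shows that
$v_0\mapsto v\in Z^s_T$ is smooth near $u_0$. This proves Theorem \ref{main}.
\qed

\appendix
\section{Appendix}

The following example shows that the norm of $X^{1/2,s}$ alone cannot replace
that of $Y$ in (\ref{bil2}) throughout the range of Theorem \ref{main}.

\begin{proposition}\label{prop-ce}
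Let $1<\alpha<2$, $s<1/\alpha-1$ and $T>0$. The ratio
$$\frac{\|\partial_x(uv)\|_{X^{-1/2,s}}}{\|u\|_{X^{1/2,s}}\|v\|_{X^{1/2,s}}}$$
is unbounded over real-valued $u,v$ supported in $|t|\leq T$.
\end{proposition}

\begin{proof}
Let $N$ be large and $n=N^{\alpha/2}$, so that $1\ll n\ll N$. Put
$$Q=\{|\xi|\leq n,\ |\tau+2N\xi|\leq n^2\},\qquad\zeta'=(-N^2,N),\qquad
\zeta''=(-4Nn,2n).$$
Then $|Q|=4n^3$ and $\zeta''\in2Q$. Define $\widehat u=\chi_{\zeta'+4Q}$ and
$\widehat v=\chi_{\zeta''+Q}$. On $\zeta'+4Q$ we have $\cro\xi\sim N$ and
$w\sim n^2$. On $\zeta''+Q$ we have $\cro\xi\sim n$ and $w\sim Nn$. Moreover,
$\widehat u*\widehat v=|Q|$ on $\zeta'+Q$. The ratio is therefore at least a
constant times
$$\frac{N^{1+s}n^{-1}|Q|^{3/2}}{N^sn|Q|^{1/2}\cdot n^s(Nn)^{1/2}|Q|^{1/2}}
\sim N^{1/2}n^{-1-s}=N^{(1-\alpha(1+s))/2},$$
which tends to infinity.

Now multiply $u$ and $v$ by a fixed nonzero even $\psi(t)\in\C_0^\infty(-T,T)$
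with $\widehat\psi\geq0$, and take twice their real parts. Their norms grow by at
most a constant factor. All Fourier transforms stay nonnegative, and for large
$N$ the convolution is still $\gtrsim|Q|$ on $\zeta'+\frac12Q$. So the lower
bound persists.
\end{proof}

\begin{remark}
The error in \cite{V} lies in the block estimate for $(+-)$ coherence
(Proposition 3.1, case 2(b), of the arXiv version). It is stated for all
$\gamma>0$ and then used with $\gamma$ small. Its proof confines a frequency to
an interval of length $O(L_{med}/N_{min})$, and this yields the stated bound only
for $\gamma\geq1$. We have consulted only the arXiv version, but the block
estimate is quoted in the same form from the journal version in \cite{PR}.
\end{remark}

\end{document}
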